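\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\alt}{\mathrm{alt}}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Completing disjoint segments to noncrossing paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ pairwise disjoint segments in the plane, we want to choose as many of them as
possible and join their endpoints by further straight edges into one noncrossing path.
Pach and Pinchasi proved that $\Omega(n^{1/3})$ segments can always be chosen, and that for
some families no more than $O(\sqrt n)$ can. We give an algorithm that always chooses
$\Omega(\sqrt{n/\log n})$ segments, so the correct exponent is $1/2$.
When the lengths of the segments differ by at most a fixed factor $\Delta>1$, we determine the
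order of magnitude exactly; it is $\Theta(\sqrt n)$.
\end{abstract}

\section{Introduction}

Disjoint segments in the plane cannot always be strung together into a simple polygonal path
by edges that join their endpoints. For example, a chord of a circle traps a path that passes
behind it. Some segments therefore have to be thrown away, and the question is how many
can be kept.

Throughout the paper, a \emph{family} is a finite set of pairwise disjoint closed segments in
the plane, no three of whose endpoints are collinear. An \emph{alternating path} of
\emph{length} $t$ in a family $\F$ is a simple polygonal path $v_1v_2\dots v_{2t}$ whose edges
$v_1v_2$, $v_3v_4$, \dots, $v_{2t-1}v_{2t}$ belong to $\F$. Its other edges are called
\emph{links}. A link may cross the segments of $\F$ that the path does not use. Let
\begin{eqnarray*}
\alt(\F) &=& \max\{t : \F \text{ has an alternating path of length } t\},\\
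\alt(n) &=& \min\{\alt(\F) : \F \text{ is a family of } n \text{ segments}\}.
\end{eqnarray*}

Pach and Pinchasi~\cite{PachPinchasi} proved that
$\Omega(n^{1/3}) \le \alt(n) \le O(\sqrt n)$, and we know of no later improvement of either
exponent. We show that the exponent in their upper bound is the right one:
$\alt(n)\ge\Omega(\sqrt{n/\log n})$. For arbitrary families a factor of $\sqrt{\log n}$ remains
between the two bounds, and we do not know how to remove it.

The table below compares our results with the earlier ones. Its last row concerns a stricter
problem, solved by Hoffmann and T\'oth~\cite{HoffmannToth}, in which links must also avoid
the unused segments.

\bigskip
\begin{center}
\small
\begin{tabular}{l|cc|cc}
Setting & Lower bound & & Upper bound & \\
\hline
All families, previously & $\Omega(n^{1/3})$ & \cite{PachPinchasi} & $O(\sqrt n)$ & \cite{PachPinchasi}\\
\hline
All families & $\Omega(\sqrt{n/\log n})$ & Theorem~\ref{thm:main} & $O(\sqrt n)$ & \cite{PachPinchasi}\\
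\hline
Bounded ratio of lengths & $\Omega(\sqrt n)$ & Corollary~\ref{cor} & $O(\sqrt n)$ & Theorem~\ref{thm:ub}\\
\hline
Unused segments block & $\Omega(\log n)$ & \cite{HoffmannToth} & $O(\log n)$ & \cite{HoffmannToth}\\
\end{tabular}
\end{center}
\bigskip

Our method comes from Cibulka's algorithm for untangling polygons~\cite{Cibulka}, which
improved the $\Omega(\sqrt n)$ bound of Pach and Tardos~\cite{PachTardos} on the number of
fixed vertices to $\Omega(n^{2/3})$. Cibulka does not apply the Erd\H{o}s--Szekeres theorem
to the whole input. He cuts the input into layers, finds a monotone sequence in each layer,
gives up the elements that would be in the way, and joins the sequences.

We use this idea twice. In Section~\ref{sec:pairs} we run it at all scales in turn to obtain a
linear number of pairs in an arbitrary sequence of numbers. These pairs will tell us which left
endpoints to link. In Section~\ref{sec:path} the layers are vertical strips. Here only one of the two
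kinds of monotone sequences in a layer is sure to extend the path, and the kind depends on the
direction from which the path arrives. However, if the useful kind is short, then the other kind is
long and yields a long path on its own.

Section~\ref{sec:ub} contains an upper bound and two further consequences:
\begin{itemize}
\item
If the ratio between the longest and the shortest segment is at most $\Delta$, then
$\alt(\F)\ge\Omega(\sqrt{n/\log(4\Delta)})$. This is tight for every fixed $\Delta>1$.
\item
Every family of $n$ segments can be split into $O(\sqrt{n\log n})$ parts, each of which can be
completed to a noncrossing path. Some families need $\Omega(\sqrt n)$ parts.
\end{itemize}

We write $\log$ for the binary logarithm and make no attempt to optimize constants.

\section{Algorithm for selecting pairs}
\label{sec:pairs}

The only external result that our proofs need is the following.

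\begin{lemma}[Erd\H{o}s and Szekeres~\cite{ErdosSzekeres}]
\label{lem:es}
If the longest increasing and the longest decreasing subsequence of a sequence of $k$ distinct
numbers have lengths $\alpha$ and $\beta$, then $\alpha\beta\ge k$.
\end{lemma}

Let $a_1,\dots,a_m$ be distinct real numbers. We call $a_h$ the \emph{value} of the index $h$.
A \emph{pair} is a set $P=\{i,j\}$ of indices with $i<j$. The pair $P$ \emph{spans} $h$ if
$i<h<j$, and it \emph{brackets} $h$ if $a_h$ lies strictly between $a_i$ and $a_j$. An index $w$
\emph{separates} $h$ from $P$ if $h<w<i$ or $j<w<h$.

Consider a collection of disjoint pairs, and call the indices in these pairs \emph{selected}.
The collection is \emph{shielded} if for each of its pairs $P$ and each selected index $h$:
\begin{enumerate}[(S1)]
\item $P$ does not span $h$;
\item if $P$ brackets $h$, then $h$ is separated from $P$ by a selected index whose value exceeds
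both values of $P$.
\end{enumerate}

\begin{lemma}
\label{lem:pairs}
Every sequence of $m\ge2$ distinct numbers has a shielded collection of at least $2^{-31}m$ pairs.
\end{lemma}

\begin{proof}
If $m<8^9$, a single pair is enough. Otherwise we keep an initial part of the sequence whose
length is a power of $8$, losing a factor of less than $8$. It thus suffices to find $2^{-28}m$
pairs when $m=8^Q$ and $Q\ge9$.

For $q\le Q$, cut the indices into $m/8^q$ intervals of length $8^q$, called \emph{$q$-blocks}.
The algorithm works in rounds, numbered $q=Q,Q-1,\dots,9$. At any time each index is
\emph{open}, \emph{selected} or \emph{discarded}. Initially all indices are open, and only open
indices ever change their state. After round $q$ the following will hold.
\begin{enumerate}[(a)]
\item No selected pair spans a selected or open index.
\item If a selected pair $P$ brackets a selected or open index $h$, then some selected index $w$
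with $a_w>a_h$ separates $h$ from $P$.
\item Every $q$-block that has an open index contains a pair selected in round $q$. Both values
of this pair exceed the values of all open indices of the block.
\end{enumerate}

Round $q$ consists of three steps.

\emph{Step 1.} In each $q$-block with fewer than $4^q$ open indices, we discard all of them. In
every other $q$-block $B$, the \emph{layer} of $B$ is formed by the $4^q$ open indices with the
largest values. By Lemma~\ref{lem:es}, the layer contains a monotone subsequence of length $2^q$.
Among the $2^q-1$ pairs of consecutive terms of this subsequence we choose one uniformly at random,
independently for different blocks. This is the pair $P_B$ \emph{proposed} by $B$. The rest of
the layer is discarded.

We say that an index $h$ \emph{obstructs} $P_B$ if either $P_B$ spans $h$, or $P_B$ brackets $h$ and
no index $w$ with $a_w>a_h$ that was selected in an earlier round separates $h$ from $P_B$.

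\emph{Step 2.} A block $B$ is \emph{rejected} if $P_B$ is obstructed by an index selected in an
earlier round or by an index of another proposed pair. We discard all open indices of the rejected
blocks, including their proposed pairs.

\emph{Step 3.} We select the remaining proposed pairs. Then we discard every open index that
obstructs one of them.

Conditions (a) and (b) remain true for the old pairs, because selected indices stay selected and
no index is reopened. They hold for the new pairs, because no index that is selected or open at
the end of the round obstructs a new pair. Condition (c) holds because $P_B$ comes from the layer
of $B$ and the rest of the layer is discarded.

We now estimate how many indices stop being open in round $q$. We claim that for every fixed
index $h$,
\begin{equation}
\label{eq:obstruct}
\sum_B \mathrm{Prob}[\,h \text{ obstructs } P_B\,] \;\le\; \frac{25}{2^q-1} \;\le\; \frac{26}{2^q}.
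\end{equation}
The $2^q-1$ candidates for $P_B$ are consecutive pairs of one monotone sequence. Hence at most one
of them spans $h$ and at most one of them brackets $h$. Only the block containing $h$ can propose
a pair that spans $h$. It is therefore enough to show that at most $24$ blocks can propose a pair
that $h$ obstructs in the second way.

This is clear for $q=Q$. For $q<Q$, let $D$ be the $(q+1)$-block containing $h$. Let $D^+$ be the
first $(q+1)$-block to the right of $D$ that has, at the start of the round, an open index with value
larger than $a_h$. If no such block exists, then no pair proposed to the right of $D$ brackets $h$.
Otherwise, no pair proposed strictly between $D$ and $D^+$ brackets $h$. By condition (c) for round
$q+1$, the block $D^+$ contains a selected index $w$ with $a_w>a_h$, and $w$ separates $h$ from
all pairs proposed to the right of $D^+$. So to the right of $D$, the index $h$ can obstruct only
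pairs proposed inside $D^+$. The same argument applies to the left of $D$. Three $(q+1)$-blocks
contain $24$ of the $q$-blocks, which proves~\eqref{eq:obstruct}.

The pairs selected earlier and the pairs proposed in round $q$ together contain at most
\[
2\sum_{q'\ge q}\frac{m}{8^{q'}}\le\frac{3m}{8^q}
\]
indices. We apply~\eqref{eq:obstruct} to each of them. For an index of a proposed pair $P_{B'}$ we
first condition on $P_{B'}$, which is independent of the pairs $P_B$ with $B\ne B'$. The expected
number of rejected blocks is thus at most $78m/(8^q2^q)$, and each of them has $8^q$ indices. Again
by~\eqref{eq:obstruct}, the expected number of indices discarded in Step~3 is at most $26m/2^q$.
Finally, the indices discarded in Step~1 and the proposed pairs account for at most $4^q$ indices
per block, which is $m/2^q$ in total. Hence the pairs $P_B$ can be chosen so that at most
\[
(78+26+1)\frac{m}{2^q}=\frac{105m}{2^q}
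\]
indices stop being open in round $q$. We make such a choice in every round.

Since $\sum_{q\ge9}105/2^q=210/512<1/2$, at least $m/2$ indices are open after the last round.
They occupy at least $m/(2\cdot8^9)=2^{-28}m$ of the $9$-blocks, and by (c) each of these blocks
contains a selected pair.

Condition (S1) follows from (a). For (S2), let $P$ bracket a selected index $h$. Among the selected
indices that separate $h$ from $P$, let $w$ have the largest value. By (b), $w$ exists and $a_w>a_h$.
If $P$ bracketed $w$, then (b) would give a selected index with an even larger value that separates
$w$, and hence also $h$, from $P$. Therefore $a_w$ exceeds both values of $P$.
\end{proof}

\section{Algorithm for building the path}
\label{sec:path}

We choose the coordinates so that the endpoints of the segments have distinct $x$-coordinates, and
write $x(p)$ for the $x$-coordinate of a point $p$. A \emph{column} is a nonempty family whose
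segments all cross one vertical line $\ell$ at interior points. We list the segments of a column
from bottom to top along $\ell$. As they are disjoint, any two of them appear in this same order
on every vertical line that meets both. A column is \emph{rising} if the $x$-coordinates of the
right endpoints increase along the list, and \emph{falling} if they decrease. Nothing is assumed
about the left endpoints.

An alternating path $v_1\dots v_{2t}$ \emph{continues from} a point $p$ if the polygonal path
$pv_1\dots v_{2t}$ is simple, $p$ is its only leftmost point, and $v_{2t}$ is its only rightmost
point. From now on, let $c:=2^{-30}$.

\begin{lemma}
\label{lem:column}
Let $\F$ be a column with $m$ segments and let $p$ be a point strictly to the left of all of them.
Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $\F$ is rising and $p$ is strictly below the supporting lines of all its segments;
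\item $\F$ is falling and $p$ is strictly above the supporting lines of all its segments.
\end{enumerate}
Then $\F$ has an alternating path of length at least $cm$ that continues from $p$.
\end{lemma}

\begin{proof}
A reflection in a horizontal line exchanges the two cases, so we assume (i). If $m=1$, we traverse
the only segment from left to right. Let $m\ge2$, let $s_1,\dots,s_m$ be the segments from bottom to
top, and let $l_h$ and $r_h$ be the left and the right endpoint of $s_h$. Let $a_h$ be the distance
of $l_h$ from $\ell$. Lemma~\ref{lem:pairs} gives a shielded collection of $t\ge2^{-31}m$ pairs
$\{i_k,j_k\}$. By (S1) we can number them so that $i_1<j_1<i_2<j_2<\dots<i_t<j_t$. Consider the
polygonal path
\[
p,\quad r_{i_1},\,l_{i_1},\,l_{j_1},\,r_{j_1},\quad r_{i_2},\,l_{i_2},\,l_{j_2},\,r_{j_2},\quad
\dots,\quad r_{i_t},\,l_{i_t},\,l_{j_t},\,r_{j_t}.
\]
It contains $2t\ge cm$ segments of $\F$, its leftmost point is $p$, and its rightmost point is
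$r_{j_t}$. We have to show that it is simple. Besides the selected segments, it consists of the
\emph{first link} $pr_{i_1}$, the \emph{right links} $r_{j_k}r_{i_{k+1}}$ and the \emph{left links}
$l_{i_k}l_{j_k}$.

\emph{Right links.} Let $r_jr_i$ be a right link, where $j<i$ are consecutive selected indices.
A segment $s_h$ with $h\le j$ lies in the half-plane $x\le x(r_j)$, so it can meet the link only
at $r_j$, and only if $h=j$. If $h\ge i$, then $r_j$ is strictly below $s_h$, and $r_i$ is strictly
below $s_h$ unless $h=i$. So $s_h$ can meet the link only at $r_i$, and only if $h=i$. The right
links and the first link have pairwise disjoint projections to the $x$-axis. The right links lie
to the right of $\ell$, while the left links lie to the left of it.

\emph{The first link.} For every selected index $h$, the point $p$ is strictly below the line of
$s_h$, and so is $r_{i_1}$ unless $h=i_1$. Thus the first link without its endpoint $r_{i_1}$ is
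strictly below the lines of all selected segments, and it meets these segments only at $r_{i_1}$.
Since $x(p)<x(l_h)<x(r_{i_1})$, every selected left endpoint $l_h$ lies strictly above the first link.
Hence so does every left link.

\emph{Left links and segments.} Let $l_ul_v$ be a left link with $a_u<a_v$. The argument will use
only (S1), (S2) and the order of the segments, so by symmetry we may assume that $u<v$. The link
meets $s_u$ only at $l_u$, and apart from $l_v$ it is strictly below $s_v$. Let $h$ be any other
selected index. By (S1), either $h>v$ or $h<u$. There are four cases.
\begin{itemize}
\item If $h>v$, then $s_h$ is above $s_v$, and therefore above the link, wherever their projections
overlap.
\item If $h<u$ and $a_h<a_u$, then $s_h$ is entirely to the right of the link.
\item If $h<u$ and $a_h>a_v$, then both $l_u$ and $l_v$ are above $s_h$, and so is the link.
\item If $h<u$ and $a_u<a_h<a_v$, then (S2) gives a selected index $w$ with $h<w<u$ and $a_w>a_v$.
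By the previous case the link is above $s_w$, and $s_h$ is below $s_w$ wherever their
projections overlap.
\end{itemize}
In each case $s_h$ avoids the link.

\emph{Two left links.} The link $l_ul_v$, the parts of $s_u$ and $s_v$ to the left of $\ell$, and the
part of $\ell$ between $s_u$ and $s_v$ bound a simple quadrilateral $R$. By (S1) and the previous
paragraph, no other selected segment meets the boundary of $R$. Such a segment has a point to the
right of $\ell$, so it lies outside $R$. Thus any other left link has both endpoints outside $R$.
It avoids $s_u$, $s_v$ and $\ell$. If it met $l_ul_v$, then by general position it would cross
the boundary of $R$ exactly once, which is impossible.
\end{proof}

A point $p$ as in the lemma always exists: take it to the left of the column and low enough, or
high enough. In particular,
\begin{equation}
\label{eq:monotone}
\text{every rising or falling column contained in $\F$ has at most } \alt(\F)/c \text{ segments.}
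\end{equation}

Columns $\F_1,\dots,\F_d$ are \emph{separated} if for every $b<d$, all segments of $\F_b$ lie strictly
to the left of all segments of $\F_{b+1}$.

\begin{lemma}
\label{lem:join}
If a family $\F$ contains separated columns with $N$ segments in total, then
$\alt(\F)\ge c\sqrt{N/2}$.
\end{lemma}

\begin{proof}
Let $L:=\alt(\F)$ and let $\F_1,\dots,\F_d$ be the columns. We start at an auxiliary point that
is to the left of all segments and on none of their supporting lines. We then extend the path
through the columns from left to right, so that its current end $p$ is always its only rightmost point.

Suppose that the next column is $\F_b$. The point $p$ is strictly to the left of $\F_b$, and by
general position it lies on no supporting line of a segment of $\F_b$. Assume first that at least
half of these lines pass above $p$, and keep only the corresponding segments. Apply
Lemma~\ref{lem:es} to the $x$-coordinates of their right endpoints, listed from bottom to top.
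A decreasing subsequence is a falling column, so by~\eqref{eq:monotone} its length is at most $L/c$.
Hence the kept segments contain a rising column with at least $c|\F_b|/(2L)$ segments. By
Lemma~\ref{lem:column}(i), this column has an alternating path of length at least
\[
\frac{c^2|\F_b|}{2L}
\]
that continues from $p$. If at least half of the lines pass below $p$, we exchange the roles of rising
and falling columns and use Lemma~\ref{lem:column}(ii) to reach the same conclusion.

The old part of the path is to the left of $p$ and the new part is to the right of $p$, so their
union is simple. After the last column we delete the auxiliary point and its edge. What remains is an
alternating path in $\F$, and therefore $L\ge c^2N/(2L)$.
\end{proof}

\begin{theorem}
\label{thm:main}
$\displaystyle \alt(n)\ge 2^{-30}\sqrt{\frac{n}{2\log(4n)}}=\Omega\left(\sqrt{\frac{n}{\log n}}\right).$
\end{theorem}

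\begin{proof}
We form the columns by the usual dyadic grouping of intervals. Let $\F$ be a family of $n$ segments.
Draw vertical lines $\ell_1,\dots,\ell_{2n-1}$ from left to right, one between each two
consecutive endpoints. The numbers of the lines crossed by a segment form a nonempty interval of
integers. Exactly one number $g$ in this interval is divisible by the highest power of two, say $2^e$.
We assign the segment to the line $\ell_g$ and say that it has \emph{level} $e$.

There are at most $\log(4n)$ levels, so some level $e$ has at least $n/\log(4n)$ segments. These
are assigned to lines $\ell_g$ where $g$ is an odd multiple of $2^e$, and they cross no line whose
number is an even multiple of $2^e$. Between any two lines of the first kind there is a line of
the second kind. The segments of level $e$ therefore form separated columns, and
Lemma~\ref{lem:join} finishes the proof.
\end{proof}

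\section{Upper bounds}
\label{sec:ub}

The bound $\alt(n)\le O(\sqrt n)$ is due to Pach and Pinchasi~\cite{PachPinchasi}. We include a proof
only to check that the segments can have almost equal lengths.

\begin{theorem}
\label{thm:ub}
For every $n$ and every $\Delta>1$ there is a family $\F$ of $n$ segments whose lengths differ by a
factor of at most $\Delta$ and which satisfies $\alt(\F)\le3\lceil\sqrt n\,\rceil$.
\end{theorem}

\begin{proof}
Let $k:=\lceil\sqrt n\,\rceil$. On a circle, take $k$ disjoint congruent arcs, each shorter than a
semicircle. In each arc place a group of $k$ disjoint nested chords. Their endpoints are chosen so close
to the two ends of the arc that all lengths differ by a factor of at most $\Delta$. Let $\F$ consist
of any $n$ of these chords.

Suppose that an alternating path uses at least two chords of some group, and let $s$ be the
longest of them. Deleting $s$ and its endpoints leaves at most two subpaths. No edge of the path
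crosses $s$, so each subpath stays on one side of $s$. One of them contains the shorter chord.
Hence an end of the whole path lies in the arc of this group. This can happen for at most two groups,
so the path uses at most $2k+k$ chords.
\end{proof}

\begin{corollary}
\label{cor}
{\ }\par
\begin{enumerate}
\item
\label{it:exp}
We have $\alt(n)=n^{1/2-o(1)}$.
\item
\label{it:ratio}
If the lengths of the $n$ segments of a family $\F$ differ by a factor of at most $\Delta$, then
\[
\alt(\F)\ge 2^{-30}\sqrt{\frac{n}{12\log(4\Delta)}}.
\]
For every fixed $\Delta>1$, the minimum of $\alt(\F)$ over such families is $\Theta(\sqrt n)$.
\item
\label{it:cover}
Every family of $n\ge2$ segments can be partitioned into $O(\sqrt{n\log n})$ parts, each of which is
the set of segments of an alternating path. For some families, $\Omega(\sqrt n)$ parts are necessary.
\end{enumerate}
\end{corollary}

\begin{proof}
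Part~\ref{it:exp} combines Theorems~\ref{thm:main} and~\ref{thm:ub}.

For part~\ref{it:ratio}, scale the family so that all lengths lie in $[1,\Delta]$. After possibly
exchanging the coordinate axes, at least $n/2$ segments make an angle of at most $\pi/4$ with the
$x$-axis. (We may assume that the endpoints also have distinct $y$-coordinates.) The lengths of their
projections to the $x$-axis lie in $[1/\sqrt2,\Delta]$, which is covered by at most $\log(4\Delta)$
intervals of the form $[w,2w)$. So for some $w$, at least $n/(2\log(4\Delta))$ segments have
projections of length in $[w,2w)$.

Draw the vertical lines $x=x_0+gw$ for all integers $g$, with $x_0$ chosen so that they avoid all
endpoints. Assign each of these segments to the leftmost line that it crosses. A segment assigned to
the line number $g$ lies strictly between the lines number $g-1$ and $g+2$. Thus each residue class
of $g$ modulo $3$ gives separated columns, and one class has at least $n/(6\log(4\Delta))$ segments.
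Lemma~\ref{lem:join} gives the lower bound, and Theorem~\ref{thm:ub} gives the matching upper bound.

For part~\ref{it:cover}, repeatedly remove the segments of a longest alternating path. While the
number of remaining segments is between $k/2$ and $k$, Theorem~\ref{thm:main} shows that each step
removes $\Omega(\sqrt{k/\log n})$ of them. So the number of segments is halved within
$O(\sqrt{k\log n})$ steps. Summing over $k=n,n/2,n/4,\dots$ gives $O(\sqrt{n\log n})$ parts. The
family from Theorem~\ref{thm:ub} needs at least $n/(3\lceil\sqrt n\,\rceil)$ parts.
\end{proof}

\end{document}
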